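# Real factors do not obstruct cyclicity: a short proof of part of Hernandez's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hernandez's cyclicity theorem states that a tensor product of simple modules over a quantum affine algebra is cyclic if all its ordered pairwise products are. I give a short proof, in all affine types, that real factors can be removed from this statement wherever they occur. In particular, the theorem holds whenever at most two factors are non-real. **I do not obtain the theorem in full:** the case of three or more non-real factors is reduced to those factors, but not settled. I also show by an explicit example that a specialization step in the original proof is invalid as written.

## 1. Results and previous work

Let $U=U_q(\mathfrak g)$ be a quantum affine algebra, twisted or untwisted, with $q\in\mathbb C^\times$ not a root of unity. Modules are finite-dimensional and of type 1.

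A *product* means a tensor product of simple modules; the empty product is the trivial module. A product is *cyclic* if the tensor product of the highest weight vectors generates it. A simple module $B$ is *real* if $B\otimes B$ is simple.

The main theorem of [H2] is the following statement.

> **(H)** If $S_1,\dots,S_N$ are simple and $S_i\otimes S_j$ is cyclic for all $i<j$, then $S_1\otimes\cdots\otimes S_N$ is cyclic.

I prove the following.

**Theorem A.** *Let $S_1,\dots,S_N$ be arbitrary simple modules. Then $S_1\otimes\cdots\otimes S_N$ is cyclic if and only if both of these conditions hold:*

1. *$S_i\otimes S_j$ is cyclic for all $i<j$;*
2. *the product of the non-real factors, in their given order, is cyclic.*

If at most two factors are non-real, condition 2 follows from condition 1. This gives:

**Corollary B.** *Statement (H) holds whenever at most two factors are non-real, in any positions. In general, (H) is equivalent to its special case in which every factor is non-real.*

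All simple $U_q(\widehat{\mathfrak{sl}}_2)$-modules are real, by the tensor product theorem of [CP1], so this proves (H) completely in that type. Non-real modules exist in other types [L].

### Previous work

Cyclicity criteria for fundamental modules are due to Chari, Kashiwara and Varagnolo–Vasserot [C, K, VV].

The only argument I know for (H) in general is Hernandez's [H2], which develops his work on simple tensor products [H1]. It uses truncated $q$-characters, a double induction and a deformation argument. Section 5 discusses the last of these.

The known short arguments assume reality. They rest on an idea of Kang–Kashiwara–Kim–Oh [KKKO]: move a second copy of a real module through the product, and use that its $R$-matrix with itself is the identity. This idea underlies the theory of normal sequences [KK, KKOP].

Gurevich and Mínguez [GM] formulated the analogue of (H) for $p$-adic general linear groups with at most two non-real factors. Their Theorem 4.2 (arXiv version) proves it when the first $N-2$ factors are real, by adjoining real factors at one end.

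### What is new

I use the same idea from [KKKO]. The new step is Proposition 3, which inserts a real factor in the *middle* of a cyclic product, with no reality assumption on either side. For example, it handles $S_1\otimes S_2\otimes S_3$ when only $S_2$ is real, which adjoining real factors at the ends does not reach.

The proof uses no $q$-characters, no Drinfeld generators and no earlier cyclicity theorem beyond the standard existence of rational $R$-matrices.

## 2. Conventions and standard facts

The algebra $U$ has generators $e_i,f_i,k_i^{\pm1}$ for $0\le i\le n$, with
$$\Delta k_i=k_i\otimes k_i,\qquad \Delta e_i=e_i\otimes1+k_i\otimes e_i,\qquad \Delta f_i=f_i\otimes k_i^{-1}+1\otimes f_i .$$

The highest weight space of a product $V$ is a line. Write $v$ for the tensor product of the highest weight vectors, which spans this line. Write $v^*$ for the linear form that equals $1$ on $v$ and vanishes on the other weight spaces. The same convention applies to other letters, so $b\in B$, $x\in X$, and so on.

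Let $B$ be simple. Let $B_z$ be $B$ with the actions of $e_0$ and $f_0$ multiplied by $z$ and $z^{-1}$. I use two standard facts. See [KKKO, §2.2], and for complex $q$ see [CP2, §12.5] and the background recalled in [H2, §2.5].

**(R1)** For every module $V$, the universal $R$-matrix gives a $U$-linear isomorphism
$$\mathcal R_V:V\otimes B_z\longrightarrow B_z\otimes V$$
over $\mathbb C((z))$. It is natural in $V$ and satisfies
$$\mathcal R_{V\otimes W}=(\mathcal R_V\otimes1_W)(1_V\otimes\mathcal R_W).$$

**(R2)** If $V$ is simple, a nonzero scalar multiple of $\mathcal R_V$ has entries in $\mathbb C(z)$.

For a product $V$, let $R_V(z)$ be the scalar multiple of $\mathcal R_V$ that sends $v\otimes b$ to $b\otimes v$. By (R1) and (R2), it is an invertible matrix over $\mathbb C(z)$, and
$$R_{V\otimes W}(z)=(R_V(z)\otimes1_W)(1_V\otimes R_W(z)).\tag{1}$$

"Regular" will mean "without a pole at $z=1$". The value at $1$ of a regular intertwiner is a homomorphism of $U$-modules.

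## 3. Two lemmas

**Lemma 1.** *Let $V$ be a product and $B$ a simple module.*

- *If $V\otimes B$ is cyclic, then $R_V(z)$ is regular.*
- *If $B\otimes V$ is cyclic, then $R_V(z)^{-1}$ is regular.*
- *If $B$ is real, then $R_B(z)$ is regular and $R_B(1)=\mathrm{id}_{B\otimes B}$.*

*Proof.* Suppose $R_V(z)$ has a pole of order $m>0$. The value of $(z-1)^mR_V(z)$ at $1$ is a nonzero homomorphism that kills $v\otimes b$. Hence $V\otimes B$ is not cyclic. The same argument applies to the inverse.

If $B$ is real, then $B\otimes B$ is cyclic. So $R_B(1)$ exists, and it is an endomorphism fixing the generator $b\otimes b$. ∎

The next lemma uses the usual filtration argument for pointed Hopf algebras.

**Lemma 2.** *Let $W$ be a cyclic product and $B$ a simple module. Then*
$$(b^*\otimes1_W)\bigl(U(b\otimes w)\bigr)=W=(1_W\otimes b^*)\bigl(U(w\otimes b)\bigr).$$

*Proof.* Let $U_m$ be the span of the words in the generators that contain at most $m$ letters $e_i,f_i$. Put $U_{-1}=0$. For such a word $u$, the coproduct formulas give
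$$\Delta u\in k\otimes u+U\otimes U_{m-1},\qquad \Delta u\in u\otimes k'+U_{m-1}\otimes U,$$
where $k$ and $k'$ are monomials in the $k_i^{\pm1}$.

The first formula gives
$$(b^*\otimes1_W)\bigl(u(b\otimes w)\bigr)\in b^*(kb)\,uw+U_{m-1}w .$$
Here $b^*(kb)\ne0$, because $b$ is an eigenvector of the invertible element $k$. By induction on $m$, the first image contains every $U_mw$, so it equals $W$. The second formula gives the other equality in the same way. ∎

## 4. Proof of Theorem A

**Proposition 3 (inserting a real factor).** *Let $X,Y$ be products and $B$ a real simple module. Suppose that $R_X(z)$ and $R_Y(z)^{-1}$ are regular. If $X\otimes Y$ is cyclic, then $X\otimes B\otimes Y$ is cyclic.*

*Proof.* Put $V=X\otimes B\otimes Y$ and $M=U(x\otimes b\otimes y)$. Define regular families of linear maps
$$p(z)=(b^*\otimes1_X)\,R_X(z):\ X\otimes B\to X,$$
$$p'(z)=(1_Y\otimes b^*)\,R_Y(z)^{-1}:\ B\otimes Y\to Y,$$
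and write $p=p(1)$ and $p'=p'(1)$.

*Step 1: the images of $M$.* The homomorphism $R_X(1)\otimes1_Y$ maps $M$ onto $U(b\otimes x\otimes y)$. Likewise, the value of $1_X\otimes R_Y(z)^{-1}$ at $1$ maps $M$ onto $U(x\otimes y\otimes b)$. Lemma 2 with $W=X\otimes Y$ therefore gives
$$(p\otimes1_Y)(M)=X\otimes Y=(1_X\otimes p')(M).$$
In particular, $p$ and $p'$ are surjective, and
$$V=M+(\ker p)\otimes Y.\tag{2}$$

*Step 2: a linear form vanishing on $M$.* Suppose $M\ne V$. Choose a surjection $f:V\to L$ onto a simple module with $f(M)=0$. Then $\varphi=l^*\circ f$ is a nonzero linear form on $V$ that vanishes on $M$.

By naturality in (R1), there is a scalar $t(z)\in\mathbb C((z))$ with
$$(1_B\otimes f)\,R_V(z)=t(z)\,R_L(z)\,(f\otimes1_B).$$
The map $R_L(z)$ preserves weights and sends $l\otimes b$ to $b\otimes l$. Hence $(b^*\otimes l^*)R_L(z)=l^*\otimes b^*$, and
$$(b^*\otimes\varphi)\,R_V(z)=t(z)\,(\varphi\otimes b^*).$$
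This also shows that $t(z)$ is rational.

By (1),
$$R_V=(R_X\otimes1_B\otimes1_Y)(1_X\otimes R_B\otimes1_Y)(1_X\otimes1_B\otimes R_Y).$$
Moving the last factor to the other side gives an identity of linear forms on $X\otimes B\otimes B\otimes Y$:
$$\varphi\circ(p(z)\otimes1_B\otimes1_Y)\circ(1_X\otimes R_B(z)\otimes1_Y)
=t(z)\;\varphi\circ(1_X\otimes1_B\otimes p'(z)).\tag{3}$$

*Step 3: setting $z=1$.* By Lemma 1, $R_B(1)$ is the identity. So the left side of (3) is regular, with value $\varphi\circ(p\otimes1_B\otimes1_Y)$. The form multiplying $t(z)$ on the right is also regular, with value $\varphi\circ(1_X\otimes1_B\otimes p')$.

Both values are nonzero, since $p$ and $p'$ are surjective. Thus $t(z)$ has neither a zero nor a pole at $1$, and
$$\varphi\bigl(p(\xi)\otimes\eta\bigr)=t(1)\,\varphi\bigl(\xi\otimes p'(\eta)\bigr)
\qquad(\xi\in X\otimes B,\ \eta\in B\otimes Y).$$

Take $\xi\in\ker p$. Since $t(1)\neq0$ and $p'$ is surjective, $\varphi$ vanishes on $(\ker p)\otimes Y$. It also vanishes on $M$, so (2) gives $\varphi=0$. This is a contradiction. ∎

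**Proof of sufficiency in Theorem A.** Start with the product of the non-real factors, which is cyclic by condition 2. Put the real factors back in their original positions, one at a time.

When $B$ is inserted between $X$ and $Y$, condition 1 says that $S\otimes B$ is cyclic for each factor $S$ of $X$, and that $B\otimes S$ is cyclic for each factor $S$ of $Y$. By Lemma 1 and (1), the maps $R_X(z)$ and $R_Y(z)^{-1}$ are regular. By Proposition 3, each insertion preserves cyclicity. ∎

**Proof of necessity in Theorem A.** It suffices to show that deleting any simple factor $B$, real or not, from a cyclic product $V=X\otimes B\otimes Y$ leaves a cyclic product.

The submodules $U(x\otimes b)\otimes Y$ and $Ux\otimes B\otimes Y$ contain the generator of $V$. Hence $X\otimes B$ and $X$ are cyclic. By Lemma 1, $R_X(1)$ exists. By Lemma 2 with $W=X$, the map $p=(b^*\otimes1_X)R_X(1)$ is surjective.

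The homomorphism $R_X(1)\otimes1_Y$ sends the generator of $V$, and hence all of $V$, into the submodule $B\otimes U(x\otimes y)$. Applying $b^*$ to the first factor gives
$$X\otimes Y=(p\otimes1_Y)(V)\subset U(x\otimes y).$$
So $X\otimes Y$ is cyclic. ∎

## 5. The remaining case and the original proof

Reality was used only through $R_B(1)=\mathrm{id}$ in Step 3. That property characterizes real modules [KKKO], so the argument does not insert a non-real factor. I was also unable to complete it using the deformation argument of [H2], for the following reason. The numbering below refers to the arXiv version.

Let $\mathcal A\subset\mathbb C(z)$ be the ring of functions regular at $1$. The "Second step" of [H2, §4.2] considers a kernel $K$ and an image $J$ inside an $\mathcal A$-lattice $\Lambda$. Both are saturated, and together they span $\Lambda\otimes_{\mathcal A}\mathbb C(z)$. The passage from equation (7) to equation (8) there concludes that $K+J=\Lambda$.

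This does not follow. The lattices
$$\Lambda=\mathcal A^2,\qquad K=\mathcal A\,(1,0),\qquad J=\mathcal A\,(1,z-1)$$
satisfy those hypotheses, but $(0,1)\notin K+J$.

The failure also occurs for the maps used in that proof. There $S_1$ is presented as a quotient $\pi:P\otimes Q\to S_1$, where $P=S_{1,+}$ and $Q=S_{1,-}$. Taking $R$-matrices with $B=Q$, put
$$\Phi_Z=(\pi\otimes1_Z)(1_P\otimes R_Z(1)):\ P\otimes Z\otimes Q\longrightarrow S_1\otimes Z .$$
For $N=3$, the deformation argument derives the surjectivity of $\Phi_{S_2\otimes S_3}$ from that of $\Phi_{S_2}$ and $\Phi_{S_3}$.

**Proposition 4.** *That implication is false for $U_q(\widehat{\mathfrak{sl}}_2)$.*

*Proof.* In the notation of [H2], let $V_k=L(Y_{q^k})$ and $W_k=L(Y_{q^k}Y_{q^{k+2}})$. These modules have dimensions $2$ and $3$. I use these facts from [CP1]:

- $V_k\otimes V_m$ is simple unless $|k-m|=2$.
- $V_{k+2}\otimes V_k$ is cyclic, with quotient $W_k$.
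- $W_0\otimes V_2$ is simple.
- For the dual with evaluation map $V^*\otimes V\to\mathbb C$, one has $V_4^*\cong V_2$ and $W_2^*\cong W_0$.

Take
$$S_1=W_0,\qquad P=V_2,\qquad Q=V_0,\qquad S_2=V_4,\qquad S_3=V_2 .$$

The map $\Phi_{S_2}$ is surjective because $R_{V_4}(1):V_4\otimes V_0\to V_0\otimes V_4$ is an isomorphism. The map $\Phi_{S_3}$ is surjective because it is nonzero and its target is simple.

The target of $\Phi_{S_2\otimes S_3}$ has a trivial quotient:
$$W_0\otimes V_4\otimes V_2\twoheadrightarrow W_0\otimes W_2\twoheadrightarrow\mathbb C .$$
Its source is $V_2\otimes T$, where $T=V_4\otimes V_2\otimes V_0$. By Corollary B, $T$ is generated by a vector of weight $3$, which is not a weight of $V_4$. Therefore
$$\operatorname{Hom}_U(V_2\otimes T,\mathbb C)\cong\operatorname{Hom}_U(T,V_4)=0 .$$
The source has no trivial quotient, so $\Phi_{S_2\otimes S_3}$ is not surjective. ∎

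This is **not** a counterexample to (H), because $S_1\otimes S_2$ is not cyclic here. However, the deformation argument uses the cyclicity of $S_1\otimes S_2$ only through the surjectivity of $\Phi_{S_2}$, which does hold in the example. A repair must therefore use the hypotheses in some further way. For three or more non-real factors, I have neither such a repair nor a counterexample to (H).
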